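\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\scO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\title{Flex curves and five-nets in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

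\begin{document}
\maketitle

\begin{abstract}
We prove that a nontrivial net with at least five classes
in the projective plane over a field of characteristic $p>0$
has order at least $p$, and that the nets of order $p$
consist of parallel classes of the affine plane over $\bF_p$.
This gives the sharp bound on the characteristic for the
theorem of Stipins and Yuzvinsky, in place of the exponential
bound of Korchm\'aros, Nagy and Pace.

\noindent
{\bf MSC-class}: 52C30 (Primary) 14N20, 51E14, 05B15 (Secondary)
\end{abstract}

\section{Introduction}

Let $\scA=\scA_1\sqcup\cdots\sqcup\scA_k$ be an arrangement of lines
in the projective plane over a field $\bK$, divided into $k\geq 3$
classes of $d\geq 2$ lines each. It is called a $k$-net of order $d$
if every point where two lines of different classes meet lies on
exactly one line of each class.

Nets have both combinatorial and topological meanings.
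A $k$-net is a realization by lines of $k-2$ mutually orthogonal
Latin squares. Over $\bC$, it gives a $(k-1)$-dimensional family
of weights for which the Aomoto complex of $\scA$ has nonzero
first cohomology \cite{lib-yuz, fal-yuz}.
The number of classes is severely restricted in characteristic zero.
A count of Euler characteristics gives $k\leq 5$
\cite{lib-yuz, yuz-net}, and Pereira-Yuzvinsky \cite{per-yuz}
extended this bound to multinets.
The case $k=5$ is not excluded by these arguments.
It was ruled out by Stipins \cite{sti} and Yuzvinsky \cite{yuz-bound}.
The resulting bound $k\leq 4$ is attained by the Hesse arrangement.

In characteristic $p>0$ this bound is false, since the affine plane
$\bF_p^2$ carries a $(p+1)$-net of order $p$.
One is thus led to ask how large $p$ has to be, compared with $d$,
for the Stipins-Yuzvinsky theorem to hold.
Korchm\'aros, Nagy and Pace \cite{knp} studied this problem by means
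of the cross-ratio of a $4$-net. They proved that there is no
$5$-net of order $d$ if
$$
p>3^{\phi(d^2-d)},
$$
where $\phi$ is Euler's function. As far as we know,
this is the best bound in the literature.

We will show that the exact condition is
$$
p>d,
$$
and that the parallel classes of $\bF_p^2$ give the only
examples with $d=p$. In particular we obtain the complete list of
$k$-nets with $k\geq 5$ in the planes $\bP^2(\bF_p)$.
The argument also works in characteristic zero.

Our tool is the curve swept out by the flexes of the members of
the pencil attached to the net. This is the inflection curve of
a foliation \cite{per}. Its use in bounding $k$ goes back to
\cite{per-yuz}, and Hessian curves are also used in
\cite{sti, yuz-bound}.
For a $5$-net, removing the lines of $\scA$ from this curve leaves
a curve $R$ of degree $d-6$. If the pencil had only nodal members,
then $R$ would have $(d-1)(d-6)/2$ nodes, which is too many unless
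$d=6$. The difficulty is that we have no control over the
singularities of the remaining members, and $R$ may have multiple
components (see Example \ref{ex:fermat}).
We overcome it by a local divisibility theorem: along a component
of multiplicity $\nu$, the $\nu$-th derivatives of $R$ vanish
at least to the same order as the gradient of the pencil.
Its proof divides only by integers up to $\nu+1$, and this is
the reason why the final bound on $p$ is sharp.

In \S\ref{sec:pre}, we attach a pencil to a net and count its
critical points. In \S\ref{sec:flex}, we construct the curve $R$
and prove that its degree is either $0$ or at least $d$.
The main theorem is formulated and deduced from this in
\S\ref{sec:main}. The local divisibility theorem holds for
arbitrary power series in two variables, and we prove it in
that generality in the appendix, \S\ref{sec:app}.

\section{Preliminary}
\label{sec:pre}

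\subsection{Nets}

A net remains a net under field extensions, so we take $\bK$ to be
algebraically closed. Let $p$ be its characteristic. When $p=0$,
every condition of the form ``$m<p$'' is understood to be satisfied.

Let $\scA=\scA_1\sqcup\cdots\sqcup\scA_k$ be a $k$-net of order
$d\geq 2$. A point lying on lines of different classes is called a
{\it base point}. Each line of $\scA$ contains $d$ base points,
and there are $d^2$ in all.
A point lying on two lines of the same class $\scA_i$ is called an
{\it inner point} of $\scA_i$. It lies on no line of another class.
We write $m(o)$ for the number of lines through an inner point $o$,
so that $2\leq m(o)\leq d$. Counting pairs of lines, we have
\begin{equation}
\label{eq:pairs}
\sum_{o\text{ inner point of }\scA_i}m(o)(m(o)-1)=d(d-1).
\end{equation}
In particular every class has an inner point.
Let $F_i\in\bK[x,y,z]$ be the product of defining linear forms
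of the lines in $\scA_i$.

\subsection{Classical results}

For two curves $g=0$ and $h=0$, we denote by
$(g\cdot h)_o=\dim_\bK\scO_o/(g,h)$ their intersection number at $o$.
The following facts hold in every characteristic.

\begin{theorem}{\normalfont \cite{ful-curves, ful-int}}
\label{thm:classic}
\begin{itemize}
\item[{\normalfont (i)}]
$(g\cdot h)_o\geq\mult_o g\cdot\mult_o h$, with equality if and only
if the initial forms of $g$ and $h$ at $o$ are coprime.
If $g$ is reduced, then $(g\cdot h)_o$ is the sum of the orders
of $h$ on the branches of $g=0$ at $o$.
\item[{\normalfont (ii)}]
{\normalfont (M. Noether)}
If two projective plane curves $F=0$ and $G=0$ meet transversally,
then every form vanishing on their intersection belongs to the
ideal $(F,G)$.
\item[{\normalfont (iii)}]
If a section of $\Omega^1_{\bP^2}(n)$ has finitely many zeros, then
its zero scheme has length $c_2(\Omega^1_{\bP^2}(n))=n^2-3n+3$.
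\end{itemize}
\end{theorem}

We also need the solution of Euler's problem of the $36$ officers.

\begin{theorem}{\normalfont \cite{tar, stinson}}
\label{thm:tarry}
There is no pair of orthogonal Latin squares of order $6$.
\end{theorem}

If $k\geq 4$, we may use $\scA_1$ and $\scA_2$ as rows and columns
for the base points. Then $\scA_3$ and $\scA_4$ define two orthogonal
Latin squares of order $d$. Hence $k\geq 4$ implies $d\neq 6$.

\subsection{Critical points of the pencil}

By Theorem \ref{thm:classic} (ii), the forms $F_1,\ldots,F_k$ lie
in one pencil, and any two of them form a basis of it.
For a basis $(F,G)$ of this pencil, put
$$
\omega=G\,dF-F\,dG\in H^0(\bP^2,\Omega^1_{\bP^2}(2d)).
$$
A change of basis multiplies $\omega$ by a nonzero constant.
Let $\mu(o)$ be the length at $o$ of the zero scheme of $\omega$.
At a base point, $F$ and $G$ are local coordinates, and so $\mu(o)=1$.
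At any other point we may assume $G(o)\neq 0$. Putting $f=F/G$,
we have $\omega=G^2df$ and
$$
\mu(o)=(f_x\cdot f_y)_o
$$
in affine coordinates $(x,y)$.

For a binary form $g$, write $\Hess(g)=g_{xx}g_{yy}-g_{xy}^2$.

\begin{lemma}
\label{lem:binary}
Let $g(x,y)$ be a product of $m$ pairwise non-proportional linear
forms, where $2\leq m<p$. Then $g_x$ and $g_y$ are nonzero and
coprime. Moreover $\Hess(g)\neq 0$, and each linear factor of
$\Hess(g)$ has multiplicity at most $m-2$.
\end{lemma}

\pf
Since $mg=xg_x+yg_y$, a common linear factor of $g_x$ and $g_y$ would
be a multiple factor of $g$. This gives the first assertion.

For the second, after a linear change of coordinates it suffices
to show that $y^{m-1}$ does not divide $\Hess(g)$.
The span of $g_x$ and $g_y$ has a basis $(y^ju,\,v)$ with
$1\leq j\leq m-1$, where $u$ and $v$ are not divisible by $y$.
Up to a nonzero constant, $\Hess(g)$ is the Jacobian determinant
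of this basis, which is congruent to
$$
-j\,y^{j-1}u\,v_x \pmod{y^j}.
$$
Here $j\neq 0$ in $\bK$, and $xv_x\equiv(m-1)v\not\equiv 0 \pmod y$.
Thus $y$ divides $\Hess(g)$ exactly $j-1\leq m-2$ times.
\epf

\begin{proposition}
\label{prop:count}
\begin{itemize}
\item[{\normalfont (i)}]
At an inner point $o$, we have $\mu(o)\geq(m(o)-1)^2$.
Equality holds if $m(o)<p$.
\item[{\normalfont (ii)}]
Suppose that, for at least one class, all inner points satisfy
$m(o)<p$. Then $\omega$ has finitely many zeros and
\begin{equation}
\label{eq:total}
\sum_{o\text{ \normalfont not a base point}}\mu(o)=3(d-1)^2.
\end{equation}
\end{itemize}
\end{proposition}

\pf
(i) If $o$ is an inner point of $\scA_i$, take $F=F_i$.
The initial form of $f$ at $o$ is a product of $m(o)$ pairwise
non-proportional linear forms. Now apply
Theorem \ref{thm:classic} (i) and Lemma \ref{lem:binary}.

(ii) Let $\scA_i$ be such a class. The zeros of $\omega$ on $F_i=0$
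are the base points and the inner points of $\scA_i$, and each of
them is an isolated zero. A curve of zeros of $\omega$ would meet
$F_i=0$, so there is no such curve. By
Theorem \ref{thm:classic} (iii) the total length is $4d^2-6d+3$,
of which the base points account for $d^2$.
\epf

\section{An inequality relating flexes and critical points}
\label{sec:flex}

Throughout this section we assume that
\begin{equation}
\label{eq:tame}
m(o)<p\quad\text{for every inner point }o.
\end{equation}
We choose the coordinates so that the line $z=0$ contains no zero
of $\omega$, and work in the chart $z=1$. The line $z=0$ does not
belong to $\scA$, since it contains no base point.

For a function $f(x,y)$, define
\begin{equation}
\label{eq:I}
I(f)=f_y^2f_{xx}-2f_xf_yf_{xy}+f_x^2f_{yy}.
\end{equation}
This is the classical expression which vanishes at the flexes of the
level curves of $f$. An affine change of coordinates multiplies it
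by the square of the determinant.

\begin{lemma}
\label{lem:psi}
There is a form $\Psi$ of degree $6d-6$ such that, for every basis
$(F,G)$ of the pencil, $\Psi(x,y,1)$ is a nonzero constant multiple
of $G^6I(F/G)$.
\end{lemma}

\pf
Write $\omega=\omega_1dx+\omega_2dy+\omega_3dz$ and $E=(x,y,z)$.
Euler's identity gives $x\omega_1+y\omega_2+z\omega_3=0$.
By exactness of the Koszul complex,
$(\omega_1,\omega_2,\omega_3)=E\times\theta$ for a triple
$\theta=(\theta_1,\theta_2,\theta_3)$ of forms of degree $2d-2$.
Regard $\theta$ as a vector field, let it act on triples
componentwise, and put
$$
\Psi=\det(E,\theta,\theta(\theta)).
$$
This has degree $1+(2d-2)+(4d-5)=6d-6$. The determinant is unchanged
if we add to $\theta$ a multiple of $E$ by a homogeneous rational
function of degree $2d-3$, and it is multiplied by $h^3$ if we
multiply $\theta$ by $h$. In particular $\Psi$ depends on the basis
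only through a nonzero constant.
Replace $\theta$ by $\theta-(\theta_3/z)E$.
In the chart $z=1$ this vector field is $G^2(f_y,-f_x,0)$,
where $f=F/G$. A direct computation now gives
$\Psi(x,y,1)=-G^6I(f)$.
\epf

The function $f=F_i/G$ vanishes on each line of $\scA_i$.
If this line is $y=0$, then $f_x$ and $f_{xx}$ vanish on it,
and so does $I(f)$. Hence every $F_i$ divides $\Psi$.

\begin{definition}
The {\it flex curve} of the net is the divisor defined by
$$
R=\frac{\Psi}{F_1F_2\cdots F_k}.
$$
We put $r=(6-k)d-6$.
\end{definition}

\begin{lemma}
\label{lem:inner}
Let $o$ be an inner point, $m=m(o)$, and let $g$ be the product of
the equations of the lines through $o$, in coordinates centered
at $o$. Then the initial form of $R$ at $o$ is a nonzero constant
multiple of $\Hess(g)$. In particular, $R$ is a nonzero form of
degree $r$, and $\mult_oR=2m-4$.
\end{lemma}

\pf
Take for $F$ the form $F_i$ which vanishes at $o$. Up to nonzero
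constants, $g$ is the initial form both of $f$ and of
$F_1\cdots F_k$. Euler's identity gives
$$
I(g)=\frac{m}{m-1}\,g\,\Hess(g),
$$
and this is nonzero by Lemma \ref{lem:binary}. Therefore it is the
initial form of $I(f)$, up to a nonzero constant.
\epf

\begin{theorem}
\label{thm:gap}
Assume (\ref{eq:tame}) and $r+1<p$. Then $r=0$ or $r\geq d$.
\end{theorem}

\pf
We have $r\geq 0$ by Lemma \ref{lem:inner}. Suppose $r>0$, and let
$R=\prod_jC_j^{\nu_j}$ be the decomposition into irreducible factors.
Note that $\nu_j+1<p$.
Since $C_j$ is irreducible, it has a nonzero partial derivative
$\partial_jC_j$, where $\partial_j$ is one of
$\partial/\partial x$, $\partial/\partial y$, $\partial/\partial z$.
Put
$$
P_j=\partial_j^{\nu_j}R.
$$
This form has degree $r-\nu_j$. It is not divisible by $C_j$, because
$$
P_j\equiv\nu_j!\,(\partial_jC_j)^{\nu_j}\,R/C_j^{\nu_j}\pmod{C_j}.
$$
To each point $o\in\bP^2$ we attach the nonnegative integer
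$$
e(o)=\sum_j\nu_j\,(C_j\cdot P_j)_o.
$$
By B\'ezout's theorem,
\begin{equation}
\label{eq:upper}
\sum_oe(o)=\sum_j\nu_j\,(r-\nu_j)\deg C_j\leq r(r-1).
\end{equation}
We bound $e(o)$ from below at the zeros of $\omega$ other than the
base points. Such a zero is either an inner point or a point
lying on no line of $\scA$.

First let $o$ be an inner point and $m=m(o)$. We claim that
\begin{equation}
\label{eq:e-inner}
e(o)\geq(m-1)(m-2)=2\mu(o)-m(m-1).
\end{equation}
The equality is Proposition \ref{prop:count} (i), and the inequality
is trivial for $m=2$. Let $m\geq 3$. If $C_j$ passes through $o$,
then the $\nu_j$-th power of its initial form divides $\Hess(g)$.
So $\nu_j\leq m-2$ by Lemma \ref{lem:binary}, and
$\mult_oP_j\geq 2m-4-\nu_j\geq m-2$. Hence
$$
e(o)\geq(m-2)\sum_j\nu_j\mult_oC_j=(m-2)(2m-4)\geq(m-2)(m-1).
$$

Next let $o$ be a zero of $\omega$ lying on no line of $\scA$.
We claim that
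\begin{equation}
\label{eq:e-outer}
e(o)\geq 2\mu(o).
\end{equation}
In $\scO_o$, the function $R(x,y,1)$ is a unit times $I(f)$.
For a branch $\gamma$ of $C_j$ at $o$, put
$$
a(\gamma)=\min(\ord_\gamma f_x,\ \ord_\gamma f_y).
$$
This is finite because $o$ is an isolated critical point of $f$.
By the chain rule and the Leibniz rule, $P_j(x,y,1)$ is an
$\scO_o$-linear combination of partial derivatives of $I(f)$ of order
at most $\nu_j$. Those of order less than $\nu_j$ vanish on $\gamma$.
Those of order $\nu_j$ have order at least $a(\gamma)$ on $\gamma$,
by Theorem \ref{thm:local} of the appendix. Thus
$$
\ord_\gamma P_j\geq a(\gamma).
$$
For a general $\lambda\in\bK$, the function $\Gamma=f_x+\lambda f_y$
has order exactly $a(\gamma)$ on each of the finitely many branches
$\gamma$ of $R$ at $o$. It follows that
$$
e(o)\geq\sum_j\nu_j\,(C_j\cdot\Gamma)_o=(R\cdot\Gamma)_o.
$$
On the other hand, (\ref{eq:I}) shows that
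$R\in(f_x,f_y)^2\subset(f_y^2,\Gamma)$ in $\scO_o$. Therefore
$$
(R\cdot\Gamma)_o\geq(f_y^2\cdot\Gamma)_o=2(f_y\cdot f_x)_o=2\mu(o),
$$
which proves (\ref{eq:e-outer}).

Finally we add up (\ref{eq:e-inner}) and (\ref{eq:e-outer}).
Using (\ref{eq:pairs}) and (\ref{eq:total}), we obtain
$$
\sum_oe(o)\geq 6(d-1)^2-kd(d-1)=r(d-1).
$$
Comparison with (\ref{eq:upper}) gives $r\geq d$.
\epf

\begin{example}
\label{ex:fermat}
Let $\bK=\bC$. The forms $x^d-y^d$, $y^d-z^d$, $z^d-x^d$ define a
$3$-net of order $d$. The Hessian of a smooth member
$ax^d+by^d+cz^d$ of its pencil is a multiple of $(xyz)^{d-2}$, and
up to a constant
$$
R=(xyz)^{d-2}.
$$
So the flex curve can have components of large multiplicity.
For $d=2$ we have $r=0$, and for $d=3$ we have $r=d$.
Thus both alternatives of Theorem \ref{thm:gap} occur and the bound
is attained. The Hesse arrangement, with $k=4$ and $d=3$,
also has $r=0$.
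\end{example}

\section{Five-nets via the flex curve}
\label{sec:main}

\subsection{Main result}

Suppose $p>0$. The lines of the affine plane $\bF_p^2$ fall into
$p+1$ parallel classes. Any $k\geq 3$ of these classes, regarded as
sets of lines in $\bP^2(\bK)$, form a $k$-net of order $p$.
We call a net {\it standard} if it is projectively equivalent
to one of these.

\begin{theorem}
\label{thm:main}
Let $\scA$ be a $k$-net of order $d\geq 2$ in the projective plane
over a field of characteristic $p$, and suppose $k\geq 5$.\\
(a) We have $p>0$ and $d\geq p$.\\
(b) If $d=p$, then $\scA$ is standard.
\end{theorem}

Standard $5$-nets exist for every prime $p\geq 5$. So in each of
these characteristics the least order of a $5$-net is exactly $p$.
Over the prime field we get a classification with no assumption
on the order.

\begin{corollary}
\label{cor:prime}
Every $k$-net in $\bP^2(\bF_p)$ with $k\geq 5$ and order $d\geq 2$
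is standard.
\end{corollary}

\subsection{Proof}

We call a class {\it concurrent} if all its lines pass through one
point. Suppose first that
\begin{itemize}
\item $p=0$, or
\item $d<p$, or
\item $d=p$ and no class is concurrent.
\end{itemize}
In each case (\ref{eq:tame}) holds. Since $k\geq 5$, we have
$r\leq d-6$, and so $r+1<p$ and $r<d$. Theorem \ref{thm:gap} gives
$r=0$, that is, $k=5$ and $d=6$. This contradicts
Theorem \ref{thm:tarry}. Hence none of the three cases occurs,
and (a) is proved.

Now let $d=p$. We have just seen that some class is concurrent.
We show that all classes are. Otherwise
Proposition \ref{prop:count} (ii) applies.
Since $(m-1)^2\geq m(m-1)/2$ for $m\geq 2$,
Proposition \ref{prop:count} (i) and (\ref{eq:pairs}) show that the
inner points of any class contribute at least $d(d-1)/2$ to the sum
(\ref{eq:total}). A concurrent class contributes at least $(d-1)^2$.
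Thus
$$
3(d-1)^2\geq(d-1)^2+4\cdot\frac{d(d-1)}{2}=(d-1)(3d-1),
$$
which is absurd.

Let $o_i$ be the common point of the lines of $\scA_i$.
These points are distinct, being inner points of different classes.
Suppose that three of them, say $o_1,o_2,o_3$, are not collinear.
Taking them as coordinate points, we get a relation
$$
F_3(x,y)=aF_1(y,z)+bF_2(x,z),\qquad ab\neq 0.
$$
A monomial of $F_1$ involving both $y$ and $z$ cannot cancel in this
relation. So $F_1$ is a linear combination of $y^p$ and $z^p$.
Then it is the $p$-th power of a linear form, whereas the lines
of $\scA_1$ are distinct. Therefore all the $o_i$ lie on one line.
This line does not belong to $\scA$, and we send it to infinity.

Choose affine coordinates with origin at a base point, in which
$$
\scA_1=\{x=u\}_{u\in U},\qquad\scA_2=\{y=v\}_{v\in V},
$$
and $\scA_i$ consists of level sets of $x+\lambda_iy$ for $i\geq 3$,
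with $\lambda_3=1$. The set of base points is $U\times V$, and it is
covered by the $p$ lines of $\scA_i$. Hence $U+\lambda_iV$ has $p$
elements. It contains $U$ and $\lambda_iV$, because $0\in U\cap V$.
So
$$
U=\lambda_iV=U+\lambda_iV\qquad(i\geq 3).
$$
For $i=3$ this says that $U=V$ is an additive subgroup of $\bK$ of
order $p$. After scaling both coordinates by the same factor,
$U=V=\bF_p$. Then every $\lambda_i$ lies in $\bF_p$, and (b) follows.

For Corollary \ref{cor:prime}, note that a line of the net contains
$d$ base points and at least one inner point, all of them
$\bF_p$-rational. Hence $d\leq p$, and Theorem \ref{thm:main} applies.
The coordinates used above can be chosen over $\bF_p$ in this case.
\epf

\begin{remark}
For $k=4$ we have $r=2d-6$. Under its hypotheses,
Theorem \ref{thm:gap} then says only that $d=3$ or $d\geq 6$.
We do not know whether a $4$-net of order $d$ with $7\leq d<p$ can
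exist in characteristic $p>0$. The classification of $5$-nets of
order greater than $p$ is also left open.
\end{remark}

\section{Appendix: Divisibility theorem for the flex equation}
\label{sec:app}

Here we prove the local statement used in Theorem \ref{thm:gap}.
It does not depend on the preceding sections, apart from the
definition (\ref{eq:I}) of $I(f)$.

Let $\scO=\bK[[\tau]]$, and let $\gamma=(x(\tau),y(\tau))$ be a formal
arc through the origin. For $h\in\bK[[x,y]]$, we write
$\ord_\gamma h$ for the order of $h(\gamma)\in\scO$.
We begin with a lemma in one variable. A prime denotes the derivative
with respect to $Y$.

\begin{lemma}
\label{lem:one}
Let $u,v,w\in\scO[[Y]]$ with $A:=u(0)\neq 0$ and $v(0)=0$.
Suppose that $\nu+1<p$ and
$$
u^2w-2uvv'+v^2u'\equiv hY^\nu\pmod{Y^{\nu+1}},\qquad h\in\scO.
$$
Then $h\in A\scO$.
\end{lemma}

\pf
We compute in $\bK((\tau))[[Y]]$, where $u$ is invertible.
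The left hand side equals $u^2\bigl(w-(v^2/u)'\bigr)$.
Write $w=\sum_jw_jY^j$ and put
$$
W=\sum_{j=0}^{\nu}\frac{w_j}{j+1}\,Y^{j+1}\in\scO[Y].
$$
Then
$$
\left(W-\frac{v^2}{u}\right)'\equiv\frac{h}{A^2}\,Y^\nu
\pmod{Y^{\nu+1}}.
$$
The series $W-v^2/u$ has no constant term, and $1,\ldots,\nu+1$ are
invertible in $\bK$. So we can integrate this congruence.
Multiplying the result by $u$, we get
$$
uW-v^2\equiv\frac{h}{(\nu+1)A}\,Y^{\nu+1}\pmod{Y^{\nu+2}}.
$$
All coefficients of the left hand side are in $\scO$.
Hence $h/A\in\scO$.
\epf

\begin{theorem}
\label{thm:local}
Let $f\in\bK[[x,y]]$, and suppose that
$a=\min(\ord_\gamma f_x,\ord_\gamma f_y)$ is finite.
Let $c\in\bK[[x,y]]$ satisfy $c(\gamma)=0$.
If $c^\nu$ divides $I(f)$ and $\nu+1<p$, then
$$
\ord_\gamma\frac{\partial^\nu I(f)}{\partial x^i\,\partial y^{\nu-i}}
\geq a\qquad(0\leq i\leq\nu).
$$
\end{theorem}

\pf
Expand $I(f)$ around the moving point $\gamma$. Since $c^\nu$ divides
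$I(f)$ and $c(\gamma)=0$, we have
$$
I(f)(\gamma+\xi)=H(\xi)+(\text{terms of degree}>\nu\text{ in }\xi),
$$
where $\xi=(\xi_1,\xi_2)$ and $H\in\scO[\xi_1,\xi_2]$ is homogeneous
of degree $\nu$. We have to show that all coefficients of $H$ lie
in $\tau^a\scO$.

Write $(f_x(\gamma),f_y(\gamma))=\tau^a(s,t)$. One of $s,t$ is a unit,
so there is $\beta\in\scO^2$ with $s\beta_1+t\beta_2=1$.
Put $\alpha=(t,-s)$. For each $\lambda\in\bK$, the pair
$(\alpha,\beta+\lambda\alpha)$ is a basis of $\scO^2$ of
determinant $1$. Consider
$$
\Phi(X,Y)=f\bigl(\gamma+X\alpha+Y(\beta+\lambda\alpha)\bigr)
\in\scO[[X,Y]].
$$
It satisfies $\Phi_X(0,0)=0$ and $\Phi_Y(0,0)=\tau^a$.
Since $I$ is invariant under affine substitutions of determinant $1$,
$$
I(\Phi)(0,Y)=I(f)\bigl(\gamma+Y(\beta+\lambda\alpha)\bigr)
\equiv H(\beta+\lambda\alpha)\,Y^\nu\pmod{Y^{\nu+1}}.
$$
Put $u=\Phi_Y(0,Y)$, $v=\Phi_X(0,Y)$ and $w=\Phi_{XX}(0,Y)$. Then
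$$
I(\Phi)(0,Y)=u^2w-2uvv'+v^2u',
$$
and Lemma \ref{lem:one} gives $H(\beta+\lambda\alpha)\in\tau^a\scO$.
This holds for every $\lambda$ in the infinite field $\bK$.
By interpolation, all coefficients of $H$ with respect to the basis
$(\alpha,\beta)$ lie in $\tau^a\scO$. The same is then true
in the standard basis.
\epf

\begin{remark}
Some bound on $\nu$ is needed in positive characteristic.
For $p$ odd and $f=x^2+y^{p+1}$, we have $I(f)=2y^{2p}$.
Along $\gamma=(\tau,0)$ we get $a=1$ and $\nu=2p$, and the form
$H=2\xi_2^{2p}$ is not divisible by $\tau$.
\end{remark}

\end{document}
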